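\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\set}[2]{\{#1\,|\,#2\}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\osum}{\mathbin{[+]}}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mdef}{\mathcal{D}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ups}{\chi}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
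\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Dichotomous Hamiltonians of Well-Posed Systems\\
and the Riccati Equations of $H^\infty$ Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{11cm}{\small\textbf{Abstract.}
The Hamiltonians of $H^\infty$ control are studied for general well-posed
linear systems. All entries may be unbounded, the semigroup need not be
analytic, and no regularity of transfer functions or spectral factors is
assumed. We prove that the Hamiltonians are exponentially dichotomous under
a condition on the imaginary axis, and we extend the theorem of Doyle,
Glover, Khargonekar and Francis to this class: a stabilising controller with
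gain below $\gamma$ exists if and only if that condition holds and two
Riccati equations have bounded nonnegative stabilising solutions $X$, $Y$
with $r(XY)<\gamma^2$. A central feedback law is expressed through $X$ and
$Y$, and all feedback laws are parametrised.}\\[1.5ex]
\parbox{11cm}{\small\textbf{Keywords.} Riccati equation, Hamiltonian,
exponential dichotomy, well-posed linear system, $H^\infty$ control, Krein
space.}\\[1.5ex]
\parbox{11cm}{\small\textbf{Mathematics Subject Classification.}
47A62, 47N70, 93B36, 93C25.}
\end{center}

\section{Introduction}

This paper deals with the algebraic Riccati equations
\begin{align}
 A^*X+XA+X(\gamma^{-2}B_1B_1^*-B_2B_2^*)X+C_1^*C_1&=0,\label{eq:X}\\
 AY+YA^*+Y(\gamma^{-2}C_1^*C_1-C_2^*C_2)Y+B_1B_1^*&=0\label{eq:Y}
\end{align}
on a Hilbert space $H$, where $\gamma>0$ and every coefficient may be
unbounded. They arise from the system
\begin{equation}\label{eq:normal}
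 \dot x=Ax+B_1w_1+B_2u,\qquad z=(C_1x,u),\qquad y=C_2x+w_2 .
\end{equation}
The \emph{$H^\infty$ problem} asks for a controller which produces the
control $u$ from the measurement $y$, stabilises the system, and keeps the
$L^2$ gain from the disturbance $w=(w_1,w_2)$ to $z$ below $\gamma$.

For matrices the answer is the theorem of Doyle, Glover, Khargonekar and
Francis \cite{dgkf,glover-doyle}. Under standard rank conditions, such a
controller exists if and only if \eqref{eq:X} and \eqref{eq:Y} have
nonnegative stabilising solutions and the spectral radius $r(XY)$ is less
than $\gamma^2$. The graph of $X$ is the stable spectral subspace of the
\emph{Hamiltonian}
\begin{equation}\label{eq:ham}
 T=\pmat{A&\gamma^{-2}B_1B_1^*-B_2B_2^*\\-C_1^*C_1&-A^*}.
\end{equation}
For partial differential equations with control and observation on the
boundary, the natural setting for such a theorem is the class of
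\emph{well-posed linear systems} \cite{staffans05}. Two lines of research
lead towards it.

The first one works with the Hamiltonian and aims to show that it is
dichotomous. For Hamiltonians with semidefinite off-diagonal entries, which
corresponds to $B_1=0$, this was done in \cite{lrr} when these entries are
bounded. Tretter and Wyss \cite{tretter-wyss} admitted entries that are
$p$-subordinate with $p<1$ to a sectorially dichotomous diagonal, and they
proposed to continue with boundary control and observation. Such systems
were treated in \cite{winklmeier-wyss,wyss19}, again with sectorial
resolvent estimates and off-diagonal entries of lower order. Hyperbolic
equations are out of the reach of these methods.

The second one works with state feedback and spectral factorisation. The
$H^\infty$ problem was solved by van Keulen \cite{keulen} for the
Pritchard--Salamon class, which limits the unboundedness of $B_j$ and $C_j$.
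Results with full state information are due to Barbu \cite{barbu} and
Staffans \cite{staffans98}. The closest work to ours is the monograph of
Mikkola \cite{mikkola02}, where the problem with measurement feedback is
solved for well-posed systems under additional regularity hypotheses. Such
hypotheses are inherent in that approach: for an indefinite cost, the state
feedback obtained from $X$ need not be well-posed \cite{mikkola16}. Moreover
\eqref{eq:X} can be false on $\mdef(A)$ even for a transport equation
\cite{weiss-weiss,weiss-zwart}. The special case of the Nehari problem was
settled for well-posed systems in \cite{curtain-opmeer}, and there are
frequency domain methods that do not involve Riccati equations \cite{fot}.
To our knowledge, the theorem of \cite{dgkf} has not been available for
general well-posed systems.

We prove it here by joining the two lines. Our first main result
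(Theorem~\ref{theo:dichot}) states that the Hamiltonian of a well-posed
system without zeros on $\ri\R$ is exponentially dichotomous as soon as
$\gamma$ exceeds a threshold which is determined frequency by frequency on
$\ri\R$. Well-posedness is the right hypothesis: for an exponentially stable
system with bounded transfer function it is \emph{equivalent} to the
exponential dichotomy of the Hamiltonian with $B_1=0$
(Corollary~\ref{cor:sharp}).

Our second main result (Theorem~\ref{theo:main}) is the solution of the
$H^\infty$ problem. Let $\gamma_0$ be the larger of the thresholds of the
system and its dual. Under the analogue of the usual rank conditions, an
exponentially stabilising controller with gain below $\gamma$ exists if and
only if
\begin{itemize}
\item[(a)] $\gamma>\gamma_0$;
\item[(b)] the stable spectral subspaces of the two Hamiltonians are the
graphs of bounded nonnegative operators $X$ and $Y$;
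\item[(c)] $r(XY)<\gamma^2$.
\end{itemize}
The input and output spaces may be infinite-dimensional, and the special
form \eqref{eq:normal} is not required. Corollary~\ref{cor:singular} removes
the rank conditions by a regularisation and so covers every well-posed
system. As in \cite{cww}, controllers may contain an internal loop; none is
needed if the transfer function from $u$ to $y$ is strictly proper. The
Riccati equations hold in the sense of invariant graph subspaces, as in
\cite{tretter-wyss}.

The proofs use neither a state feedback nor a bounded spectral factor. The
indefinite problem behind $T$ is turned into a positive definite one for the
adjoint system, and controllers are then obtained as shift invariant
subspaces of a Krein space. For the latter step we adapt the method of Ball
and Helton \cite{ball-helton} and the description of stabilisation by
complementary graphs from \cite{fgs}. It yields all feedback laws
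(Theorem~\ref{theo:laws}). The central one is a form of the certainty
equivalence principle \cite{basar-bernhard} in which a finite point $\mu$
takes the place of $\infty$.

The paper has the following structure. Section~\ref{sec:wp} provides the
facts about well-posed systems that we need. Section~\ref{sec:ham} defines
the Hamiltonian and proves its dichotomy. Section~\ref{sec:ricc} decides
when its stable subspace is the graph of a bounded nonnegative operator.
Section~\ref{sec:laws} constructs the feedback laws, and
Section~\ref{sec:main} realises them by controllers and proves
Theorem~\ref{theo:main}. Section~\ref{sec:ex} contains three examples.

All Hilbert spaces are complex and separable. Norms and scalar products
$(\cdot|\cdot)$ of functions are those of $L^2$ on the interval under
consideration, and $\|(a,b)\|^2=\|a\|^2+\|b\|^2$. We put $\R_+=[0,\infty)$,
$\R_-=(-\infty,0]$ and regard $L^2(\R_\pm)$ as subspaces of $L^2(\R)$. The
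graph of an operator $X$ is $G(X)$, the open right half-plane is $\C_+$, and
$K$, $\delta$ are positive constants which may change from line to line.

\section{Well-posed systems}\label{sec:wp}

We first fix the class of systems; see \cite{staffans05} for the standard
facts recalled before Lemma~\ref{lem:traj}.

Let $A$ generate a strongly continuous semigroup on $H$, with extrapolation
space $H_{-1}$, and fix $\mu>0$ larger than its growth bound. Let
$B:\cV_1\to H_{-1}$ and $C:\mdef(A)\to\cV_2$ be bounded, where $\cV_1$,
$\cV_2$ are Hilbert spaces, and let the \emph{transfer function}
$\Phi:\varrho(A)\to L(\cV_1,\cV_2)$ satisfy
$\Phi(\lambda)-\Phi(\mu)=C((\lambda-A)^{-1}-(\mu-A)^{-1})B$. The
\emph{system node}
\[
 S(x,v)=\bigl(Ax+Bv,\;C(x-(\mu-A)^{-1}Bv)+\Phi(\mu)v\bigr),
\]
defined whenever $Ax+Bv\in H$, is a closed densely defined operator from
$H\times\cV_1$ to $H\times\cV_2$. Its adjoint $S^*$ is the node given by
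$A^*$, $C^*$, $B^*$ and $\Phi(\bar\lambda)^*$. The node is
\emph{well-posed} if $B$ and $C$ are admissible and $\Phi$ is bounded on
some right half-plane. In this case $S^*$ is well-posed too.

\begin{definition}
A \emph{plant} is a well-posed node $S$ with $\cV_1=\cW\times\cU$ and
$\cV_2=\cZ\times\cY$. We write $B=(B_1,B_2)$ and
$\Phi=(\Phi_{jk})_{j,k=1,2}$ accordingly. The \emph{dual plant} is $S^*$,
with input space $\cZ\times\cY$ and output space $\cW\times\cU$.
\end{definition}

We consider the equations with forcing terms $f$, $g$,
\begin{equation}\label{eq:eqs}
 S(x,w,u)=(\dot x-f,z,y),\qquad
 S^*(p,\zeta,\eta)=(-\dot p-g,\omega,\ups).
\end{equation}
For $x(a)\in H$ and locally square integrable $f,w,u$, the first one has a
unique generalised solution $b=(x,f,w,u,z,y)$ on $[a,\infty)$, called a
\emph{trajectory}. The state $x$ is continuous, $b$ is locally a limit of
classical solutions, and
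\begin{equation}\label{eq:wp}
 \|x(t)\|+\|(z,y)\|_{L^2(a,t)}\le K\bigl(\|x(a)\|+\|(f,w,u)\|_{L^2(a,t)}\bigr),
 \quad a\le t\le a+2 .
\end{equation}
Trajectories can be translated, restricted and concatenated, and are thereby
defined on any interval. They are \emph{unforced} if $f=0$. A
\emph{cotrajectory} $m=(p,g,\zeta,\eta,\omega,\ups)$ is a generalised
solution of the second equation; that is, $t\mapsto m(-t)$ is a trajectory
of $S^*$. We put
\[
 \dual bm=(f|p)-(x|g)+(w|\omega)+(u|\ups)-(z|\zeta)-(y|\eta).
\]
On an interval $[a,t]$, trajectories and cotrajectories satisfy
\begin{gather}
 S\Bigl(\int x,\int w,\int u\Bigr)
 =\Bigl(x(t)-x(a)-\int f,\int z,\int y\Bigr),\label{eq:int}\\
 (x(t)|p(t))-(x(a)|p(a))=\dual bm .\label{eq:dual}
\end{gather}
Both identities are clear for classical solutions and extend by continuity.
We write $\cT$ and $\cT'$ for the spaces of $L^2$ trajectories and $L^2$
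cotrajectories on~$\R$.

\begin{lemma}\label{lem:traj}
\begin{itemize}
\item[\rm(i)] Let $b$ be a trajectory on $\R$, $\R_-$ or $\R_+$ with
$x,f,w,u\in L^2$. Then $x(t)\to0$ as $|t|\to\infty$ and
\[\sup_t\|x(t)\|+\|(z,y)\|\le K\|(x,f,w,u)\|,\]
where on $\R_+$ the term $K\|x(0)\|$ has to be added. In particular, the
$L^2$ trajectories on $\R$ and on $\R_-$ form closed subspaces of $L^2$.
\item[\rm(ii)] A function $b\in L^2(\R)$ belongs to $\cT$ if and only if
$\dual bm=0$ for all $m\in\cT'$. The same is true with $\cT$ and $\cT'$
exchanged.
\item[\rm(iii)] For $b\in\cT$, the values of its Fourier transform satisfy,
for almost every $\tau\in\R$,
\begin{equation}\label{eq:freq}
 S(x,w,u)=(\ri\tau x-f,z,y).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $t\in[n,n+1]$, square \eqref{eq:wp} and average over $a\in[n-1,n]$;
then sum over the integers $n$. On the first unit interval of $\R_+$ use
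$a=0$.

(ii) Necessity follows from \eqref{eq:dual} and (i). For the converse, take
the cotrajectories in which $(p,\zeta,\eta)$ is a real test function
$\varphi$ times a fixed vector of $\mdef(S^*)$. Since $S^{**}=S$, we obtain
\[
 S\Bigl(\int\varphi x,\int\varphi w,\int\varphi u\Bigr)
 =\Bigl(-\int\dot\varphi x-\int\varphi f,\int\varphi z,\int\varphi y\Bigr).
\]
Hence the mollifications of $b$ are classical solutions, and $b\in\cT$ as
$\cT$ is closed.

(iii) Pair the last identity with a vector of $\mdef(S^*)$ and take the
Fourier transform of the resulting scalar equation. It suffices to do this
for a countable core of $S^*$.
\end{proof}

\begin{definition}\label{def:nonsing}
The following estimates are required for all $\tau\in\R$ and all vectors
satisfying \eqref{eq:freq}, with $K$ independent of $\tau$.
\begin{itemize}
\item[(i)] The plant $S$ is \emph{coercive} if $\|(x,u)\|\le K\|(f,w,z)\|$.
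It is \emph{nonsingular} if both $S$ and $S^*$ are coercive.
\item[(ii)] The \emph{threshold} $\beta(S)\in[0,\infty]$ is the infimum of
all $\beta\geq0$ such that, for some $K$,
\begin{equation}\label{eq:beta}
 \|z\|\le\beta\|w\|+K\|(f,u,y)\|,\qquad \|x\|\le K\|(w,f,u,y)\|.
\end{equation}
\end{itemize}
We put $\gamma_0=\max\{\beta(S),\beta(S^*)\}$.
\end{definition}

\begin{remark}\label{rem:freq}
(i) By Lemma~\ref{lem:traj}\,(iii), these estimates carry over to all
$b\in\cT$. Conversely, they hold for \eqref{eq:freq} if they hold for the
trajectories with compact support in $\R_-$. To see this, multiply
$(x,w,u)$ by $e^{\ri\tau t}\varphi(t/n)$ with a test function $\varphi$ and
let $n\to\infty$.

(ii) For matrices, nonsingularity means that the feedthrough matrices
$D_{12}$, $D_{21}$ have full column and row rank, respectively, and that the
corresponding subsystems have no invariant zeros on $\ri\R$. These are the
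rank conditions of \cite{glover-doyle}.

(iii) If $S$ is nonsingular and the resolvent of $A$ is bounded on $\ri\R$,
then
\[
 \beta(S)=\sup_{\tau\in\R}\,
 \bigl\|\Phi_{11}(\ri\tau)|_{\ker\Phi_{21}(\ri\tau)}\bigr\| .
\]
Indeed, $z-\Phi_{11}w$ and $y-\Phi_{21}w$ are then bounded by $K\|(f,u)\|$,
and $\Phi_{21}(\ri\tau)$ has uniformly bounded right inverses because $S^*$
is coercive.
\end{remark}

\begin{lemma}\label{lem:onto}
Let $S$ be coercive. Then $\|b\|\le K\|(f,w,z)\|$ for $b\in\cT$, and the map
$m\mapsto(g,\eta,\ups)$ takes $\cT'$ onto $L^2(\R;H\times\cY\times\cU)$.
\end{lemma}

\begin{proof}
The estimate follows from Remark~\ref{rem:freq}\,(i) and
Lemma~\ref{lem:traj}\,(i). Given $(g,\eta,\ups)$, it shows that
$(x|g)-(u|\ups)+(y|\eta)$ is a bounded functional of $(f,w,z)$ as $b$ ranges
over $\cT$. It therefore equals $(f|p)+(w|\omega)-(z|\zeta)$ for suitable
$p,\omega,\zeta\in L^2(\R)$, and Lemma~\ref{lem:traj}\,(ii) gives
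$m\in\cT'$.
\end{proof}

\section{Dichotomous Hamiltonians}\label{sec:ham}

An operator $T$ on a Hilbert space is \emph{exponentially dichotomous}
\cite{bgk} if it is the direct sum of operators $T_\pm$ on complementary
closed subspaces $V_\pm$ such that $T_-$ and $-T_+$ generate exponentially
stable semigroups. We call $V_-$ its \emph{stable subspace}.

The entries of \eqref{eq:ham} have no separate meaning for a general plant.
We therefore define the Hamiltonian by coupling $S$ with $S^*$.

\begin{definition}\label{def:ham}
The \emph{Hamiltonian} $T=T_\gamma(S)$ is the linear relation in $H\times H$
consisting of all pairs $((x,p),(h,k))$ for which there are $w,u,z,y$ with
\[
 S(x,w,u)=(h,z,y),\qquad S^*(p,z,0)=(-k,\gamma^2w,0).
\]
A \emph{Hamiltonian trajectory} is a pair of a trajectory $b$ and a
cotrajectory $m$ for which
\[
 D(b,m):=(f,\,g,\,\eta,\,\ups,\,\zeta-z,\,\omega-\gamma^2w)
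\]
vanishes. Its \emph{state} is $\xi=(x,p)$.
\end{definition}

\begin{remark}
For the system \eqref{eq:normal} with bounded $B_j$, $C_j$, the conditions
on $S^*$ read $w=(\gamma^{-2}B_1^*p,0)$, $u=-B_2^*p$ and
$k=-C_1^*C_1x-A^*p$. So $T_\gamma(S)$ is \eqref{eq:ham}, and $T_\gamma(S^*)$
is the Hamiltonian of \eqref{eq:Y}. If $B_1=0$, then $-T$ is a nonnegative
Hamiltonian in the terminology of \cite{tretter-wyss}.
\end{remark}

\emph{In this section and the next we assume that $S$ is coercive and that
$\gamma>\beta(S^*)$.} For cotrajectories we introduce the Hermitian form
\[
 e'(m,\tilde m)=(\zeta|\tilde\zeta)-\gamma^{-2}(\omega|\tilde\omega).
\]
By Remark~\ref{rem:freq}\,(i), applied to $S^*$,
\begin{equation}\label{eq:pos}
 e'(m,m)\ge\delta\|m\|^2\quad\text{on}\quad
 \cT_0':=\set{m\in\cT'}{(g,\eta,\ups)=0}.
\end{equation}

\begin{lemma}\label{lem:line}
The map $D$ is an isomorphism of $\cT\times\cT'$ onto
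$L^2(\R;H\times H\times\cY\times\cU\times\cZ\times\cW)$.
\end{lemma}

\begin{proof}
We solve $D(b,m)=(f,g,\eta,\ups,a,c)$. By Lemma~\ref{lem:onto}, the
cotrajectories with the prescribed $(g,\eta,\ups)$ form a nonempty coset of
$\cT'_0$. Once $m$ is chosen in it, we must take $z=\zeta-a$ and
$w=\gamma^{-2}(\omega-c)$. By Lemma~\ref{lem:traj}\,(ii), $b\in\cT$ then
means that
\[
 (f|\tilde p)+(a|\tilde\zeta)-\gamma^{-2}(c|\tilde\omega)-e'(m,\tilde m)
 =(x|\tilde g)-(u|\tilde\ups)+(y|\tilde\eta),\qquad\tilde m\in\cT'.
\]
By \eqref{eq:pos} there is exactly one $m$ in the coset for which the
left-hand side vanishes on $\cT_0'$. For this $m$ it is a bounded functional
of $(\tilde g,\tilde\eta,\tilde\ups)$, by Lemma~\ref{lem:onto}, and this
determines $(x,u,y)$ uniquely. So the bounded map $D$ is bijective.
\end{proof}

Let $\cN'$ be the Hilbert space of all $L^2$ cotrajectories on $\R_+$ with
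$(g,\eta,\ups)=0$. If $(b,m)$ is an $L^2$ Hamiltonian trajectory on $\R_+$,
then $m\in\cN'$, and \eqref{eq:dual} yields
\begin{align}
 e'(m,\tilde m)&=(x(0)|\tilde p(0)),\qquad \tilde m\in\cN',\label{eq:st1}\\
 (z|\tilde z)-\gamma^2(w|\tilde w)&=(p(0)|\tilde x(0))\label{eq:st2}
\end{align}
for every unforced $L^2$ trajectory $\tilde b$ on $\R_+$.

As in \cite{lrr,tretter-wyss}, we equip $H\times H$ with the indefinite
inner product $(J_1\cdot|\cdot)$, where $J_1(x,p)=(-\ri p,\ri x)$. A
subspace is \emph{neutral} if $(x|p)$ is real on it, and \emph{hypermaximal
neutral} if it equals its $J_1$-orthogonal complement. The graph of a
bounded selfadjoint operator is hypermaximal neutral.

\begin{theo}\label{theo:dichot}
Let $S$ be a coercive plant and $\gamma>\beta(S^*)$. Then $T_\gamma(S)$ is
an exponentially dichotomous operator. Its subspaces $V_\mp$ consist of the
states $\xi(0)$ of the $L^2$ Hamiltonian trajectories on $\R_\pm$, and both
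are hypermaximal neutral.
\end{theo}

\begin{proof}
Define $V_\mp$ as in the statement. We first show that for every
$\xi_0=(x_0,p_0)$ there is exactly one pair of $L^2$ Hamiltonian
trajectories on $\R_+$ and $\R_-$ whose states satisfy
\begin{equation}\label{eq:jump}
 \xi(0+)-\xi(0-)=\xi_0 .
\end{equation}
If $\xi_0=0$, the pair concatenates to an element of $\ker D$ and so
vanishes by Lemma~\ref{lem:line}. This proves uniqueness.

For existence, let $b^1$ be the trajectory on $\R_+$ with $x(0)=x_0$,
$(w,u)=0$ and $f=-\mu x$. Let $m^1$ be the cotrajectory on $\R_-$ with
$p(0)=-p_0$, $(\zeta,\eta)=0$ and $g=-\mu p$. Both lie in $L^2$, and we
extend them by zero. By Lemma~\ref{lem:line} there is
$(b^2,m^2)\in\cT\times\cT'$ with $D(b^2,m^2)=-D(b^1,m^1)$. The sum of the
two pairs is a Hamiltonian trajectory on each half-line and satisfies
\eqref{eq:jump}. Its $L^2$ norm and $\sup_t\|\xi(t)\|$ are at most
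$K\|\xi_0\|$.

It follows that $\xi_0\mapsto\xi(0+)$ and $\xi_0\mapsto-\xi(0-)$ are bounded
complementary projections onto $V_-$ and $V_+$. By uniqueness,
$\xi(0)\mapsto\xi(t)$ defines a strongly continuous semigroup on $V_-$, and
$\xi(0)\mapsto\xi(-t)$ defines one on $V_+$. All orbits are square
integrable, so both semigroups are exponentially stable by Datko's theorem.
Let $\widetilde T$ be the corresponding exponentially dichotomous operator.

For the solution of \eqref{eq:jump} we have
$\int_\R\xi=-\widetilde T^{-1}\xi_0$. Its $L^2$ norm on $|t|\geq n$ is at
most $K(\|\xi(n)\|+\|\xi(-n)\|)$, so all its components are integrable. We
apply \eqref{eq:int} to $S$ and to $S^*$ on both half-lines and use that
these operators are closed. This gives $(\int_\R\xi,-\xi_0)\in T$, and hence
$\widetilde T\subset T$.

Since $\widetilde T$ is surjective, equality follows once we know that
$(\xi,0)\in T$ implies $\xi=0$. Multiply $\xi=(x,p)$ and the vectors
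$w,u,z,y$ of Definition~\ref{def:ham} by a test function $\varphi$. We get a
pair in $\cT\times\cT'$ which $D$ maps to
$(\dot\varphi x,-\dot\varphi p,0,0,0,0)$. Thus
$\|\varphi\|\,\|\xi\|\le K\|\dot\varphi\|\,\|\xi\|$ for all $\varphi$, which
forces $\xi=0$.

Finally, \eqref{eq:st1} with $\tilde m=m$ shows that $V_-$ is neutral, and
the same computation on $\R_-$ applies to $V_+$. If a vector is
$J_1$-orthogonal to one of $V_\pm$, then its component in the other one is
$J_1$-orthogonal to both and so vanishes. Hence $V_\pm$ are hypermaximal
neutral.
\end{proof}

\section{Invariant graph subspaces and Riccati equations}\label{sec:ricc}

We now turn to the question when $V_-$ is the graph of a bounded nonnegative
operator. The answer is given by the form $e'$ on $\cN'$.

\begin{definition}
A bounded selfadjoint operator $X$ on $H$ is a \emph{stabilising solution}
of the Riccati equation of $T$ if $G(X)$ is $T$-invariant and the operator
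$A_X$ given by
\[
 T(x,Xx)=(A_Xx,XA_Xx),\qquad \mdef(A_X)=\set{x\in H}{(x,Xx)\in\mdef(T)},
\]
generates an exponentially stable semigroup.
\end{definition}

For \eqref{eq:normal} with bounded $B_j$, $C_j$ this is the usual notion for
\eqref{eq:X}. Let $E'$ be the bounded selfadjoint operator on $\cN'$ that
represents $e'$, and let $\Gamma':\cN'\to H$, $\Gamma'm=p(0)$. The map
$\Gamma'$ is bounded by Lemma~\ref{lem:traj}\,(i).

\begin{theo}\label{theo:ricc}
Let $S$ be a coercive plant and $\gamma>\beta(S^*)$. The following are
equivalent:
\begin{itemize}
\item[\rm(i)] the Riccati equation of $T_\gamma(S)$ has a nonnegative
stabilising solution $X$;
\item[\rm(ii)] $V_-=G(X)$ for a bounded nonnegative operator $X$ on $H$;
\item[\rm(iii)] $e'$ is uniformly positive on $\cN'$.
\end{itemize}
In this case $X$ is unique and $X=\Gamma'(E')^{-1}(\Gamma')^*$.
\end{theo}

\begin{proof}
(ii)$\Rightarrow$(i) is clear. If (i) holds and $x\in\mdef(A_X)$, then
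$(e^{tA_X}x,Xe^{tA_X}x)$ is a bounded classical solution of
$\dot\xi=T\xi$ on $\R_+$, so its component in $V_+$ vanishes. Therefore
$G(X)\subset V_-$. Both subspaces are hypermaximal neutral, which gives
(ii).

By \eqref{eq:st1}, every $L^2$ Hamiltonian trajectory on $\R_+$ satisfies
\begin{equation}\label{eq:Em}
 E'm=(\Gamma')^*x(0).
\end{equation}
If (iii) holds, this shows that $V_-\subset G(X)$ for the nonnegative
operator $X=\Gamma'(E')^{-1}(\Gamma')^*$. As before, equality follows.

Now assume (ii). We first prove that $E'$ is invertible. Let $m^0\in\cN'$.
By Lemma~\ref{lem:line} there is $(b,m)$ with
\[D(b,m)=(p^0,0,0,0,\zeta^0,-\gamma^2\omega^0).\]
We restrict it to $\R_+$ and subtract the Hamiltonian trajectory that starts
at $(x(0),Xx(0))\in V_-$. Then $x(0)=0$ and $m\in\cN'$, and \eqref{eq:dual}
gives
\[
 0=\dual b{\tilde m}=(m^0|\tilde m)-e'(m,\tilde m),\qquad\tilde m\in\cN'.
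\]
So $E'$ is surjective and, being selfadjoint, invertible. Now \eqref{eq:Em}
yields the formula for $X$.

Elements of $\ker\Gamma'$ extend by zero to elements of $\cT_0'$, so $e'$ is
uniformly positive on $\ker\Gamma'$ by \eqref{eq:pos}. Hence $\cN'$ is the
sum of $\ker\Gamma'$ and its $e'$-orthogonal complement. This complement is
$(E')^{-1}(\ker\Gamma')^\perp$, the closure of the set of vectors
$m=(E')^{-1}(\Gamma')^*x$ with $x\in H$. For these vectors
$e'(m,m)=(Xx|x)\ge0$. Thus $E'$ is nonnegative and invertible, which is
(iii).
\end{proof}

The next lemma takes over the role of the state feedback in the classical
theory. The control it provides may depend on the whole disturbance.

\begin{lemma}\label{lem:future}
Suppose that the conditions of Theorem~{\rm\ref{theo:ricc}} hold. For all
$x_0\in H$ and $f,w\in L^2(\R_+)$ there is a trajectory $b$ on $\R_+$ with
these data and $\|b\|\le K\|(x_0,f,w)\|$. If $f=0$, it can be chosen such
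that
\begin{equation}\label{eq:future}
 \|z\|^2\le(Xx_0|x_0)+\gamma^2\|w\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $L^2$ cotrajectories $m$ on $\R_+$ put
$\ell(m)=(x_0|p(0))+(f|p)+(w|\omega)$. On $\cN'$ we have
$\|m\|\le K\|\zeta\|$, so $\ell(m)=(z|\zeta)$ on $\cN'$ for some
$z\in L^2(\R_+)$, which we choose of minimal norm. The formula for $X$ gives
$|(x_0|p(0))|^2\le(Xx_0|x_0)\,e'(m,m)$ on $\cN'$. For $f=0$ we obtain
\[
 |\ell(m)|^2\le\bigl((Xx_0|x_0)+\gamma^2\|w\|^2\bigr)
 \bigl(e'(m,m)+\gamma^{-2}\|\omega\|^2\bigr).
\]
The last factor equals $\|\zeta\|^2$, and \eqref{eq:future} follows.

By restriction from Lemma~\ref{lem:onto}, $m\mapsto(g,\eta,\ups)$ is
surjective on $\R_+$, and its kernel is $\cN'$. Hence there are
$x,u,y\in L^2(\R_+)$, of norm at most $K\|(x_0,f,w)\|$, such that
\[
 \ell(m)=(z|\zeta)+(x|g)-(u|\ups)+(y|\eta)
\]
for all $L^2$ cotrajectories on $\R_+$. By \eqref{eq:dual}, the trajectory
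with the data $x_0,f,w,u$ satisfies the same identity for every $m$ that
vanishes for large $t$. For such $m$ the functions $g,\zeta,\eta$ are
arbitrary with compact support. So $x,z,y$ are the state and the outputs of
that trajectory.
\end{proof}

The following corollary concerns the Hamiltonian of linear quadratic
control, formally
$\bigl(\begin{smallmatrix}A&-BB^*\\-C^*C&-A^*\end{smallmatrix}\bigr)$. It
shows that well-posedness cannot be dropped from Theorem~\ref{theo:dichot}.

\begin{coroll}\label{cor:sharp}
Let $S_0$ be a system node whose semigroup is exponentially stable and whose
transfer function $\Phi$ is bounded on $\C_+$. Let $T$ consist of the pairs
$((x,p),(h,k))$ with $S_0(x,u)=(h,y)$ and $S_0^*(p,y)=(-k,-u)$ for some
$u,y$. Then $T$ is an exponentially dichotomous operator if and only if
$S_0$ is well-posed. In this case its Riccati equation has a nonnegative
stabilising solution.
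\end{coroll}

\begin{proof}
If $S_0$ is well-posed, then $T$ is the Hamiltonian of the plant $S$ with
input $u$, output $z=(y,u)$, and no disturbance or measurement. By
exponential stability, $S$ is coercive, $\beta(S^*)=0$, and
$e'(m,m)=\|\zeta\|^2\geq\delta\|m\|^2$ on $\cN'$. So
Theorems~\ref{theo:dichot} and~\ref{theo:ricc} apply.

Conversely, let $T$ be exponentially dichotomous and $x_0\in\mdef(A)$. With
$\Phi=\Phi(\ri\tau)$ and $\psi=C(\ri\tau-A)^{-1}x_0$ put
\begin{gather*}
 y=(I+\Phi\Phi^*)^{-1}\psi,\qquad u=-\Phi^*y,\\
 x=(\ri\tau-A)^{-1}(x_0+Bu),\qquad p=(-\ri\tau-A^*)^{-1}C^*y .
\end{gather*}
Then $(x,p)=(\ri\tau-T)^{-1}(x_0,0)$ and
$(p|x_0)=(y|\psi)\ge\delta\|\psi\|^2$. By the dichotomy,
$\tau\mapsto(p|x_0)$ is the Fourier transform of an integrable function
bounded by $K\|x_0\|^2$. It is nonnegative, so Fej\'er summation gives
$\int_\R\|\psi\|^2\,d\tau\le K\|x_0\|^2$. By Plancherel's theorem, $C$ is
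admissible. The same argument for $(\ri\tau-T)^{-1}(0,p_0)$, with
$B^*(-\ri\tau-A^*)^{-1}p_0$ and $(I+\Phi^*\Phi)^{-1}$ in the place of $\psi$
and $(I+\Phi\Phi^*)^{-1}$, shows that $B$ is admissible.
\end{proof}

We also need Theorem~\ref{theo:ricc} for the dual plant. Let $\cN$ be the
space of $L^2$ trajectories of $S$ on $\R_-$ with $(f,u,y)=0$, and put
\[
 e(b,\tilde b)=(w|\tilde w)-\gamma^{-2}(z|\tilde z),\qquad \Gamma b=x(0).
\]
Let $E$ represent $e$ on $\cN$. If $S^*$ is coercive and $\gamma>\beta(S)$,
then the Riccati equation of $T_\gamma(S^*)$ has a nonnegative stabilising
solution $Y$ if and only if $e$ is uniformly positive on $\cN$, and then
$Y=\Gamma E^{-1}\Gamma^*$. If both $X$ and $Y$ exist, the two formulas give
\begin{equation}\label{eq:rXY}
 r(XY)=\bigl\|X^{1/2}\Gamma E^{-1/2}\bigr\|^2
 =\bigl\|(E')^{-1/2}(\Gamma')^*\Gamma E^{-1/2}\bigr\|^2 .
\end{equation}

\section{Feedback laws}\label{sec:laws}

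\emph{Throughout this section $S$ is nonsingular and the conditions
{\rm(a)}, {\rm(b)}, {\rm(c)} of the introduction hold.} Since $E$ and $E'$
depend continuously on $\gamma$ in the operator norm,
Theorem~\ref{theo:ricc} and \eqref{eq:rXY} show that these conditions also
hold for some $\gamma_1<\gamma$.

We write $s=(u,y)$ and denote by $R_t$ the right shift by $t$. Let $\cB$ be
the Hilbert space of unforced $L^2$ trajectories on $\R$, and put
\begin{gather*}
 [b|\tilde b]=(z|\tilde z)-\gamma^2(w|\tilde w),\\
 \cM=\set{b\in\cB}{s=0\text{ on }\R_-},\qquad
 \cP=\set{b\in\cB}{w=0,\ b=0\text{ on }\R_-}.
\end{gather*}
By Lemma~\ref{lem:onto} and \eqref{eq:beta}, each of $\|(w,z)\|$ and
$\|(w,s)\|$ is an equivalent norm on $\cB$. In particular
$\cG=\set{s}{b\in\cP}$ is closed; it is the graph of the plant from $u$ to
$y$. By Lemma~\ref{lem:onto} for $S^*$, the map $b\mapsto s$ takes $\cB$
onto $L^2(\R;\cU\times\cY)$, and hence $\cM$ onto
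$L^2(\R_+;\cU\times\cY)$.

\begin{definition}
A \emph{feedback law of level $\gamma$} is a closed subspace $\cK$ of
$L^2(\R_+;\cU\times\cY)$ such that
\begin{itemize}
\item[(i)] $R_t\cK\subset\cK$ for $t\geq0$, and
$L^2(\R_+;\cU\times\cY)$ is the direct sum of $\cG$ and $\cK$;
\item[(ii)] $\|z\|\le\gamma\|w\|$ for every $b\in\cB$ with $s\in\cK$.
\end{itemize}
\end{definition}

We write $\osum$ for direct sums that are orthogonal with respect to
$[\cdot|\cdot]$; see \cite{azizov-iokhvidov} for the geometry of Krein
spaces.

\begin{lemma}\label{lem:krein}
$\cM$ is a Krein space with a fundamental decomposition
$\cM=\cP\osum\cM_-$.
\end{lemma}

\begin{proof}
On $\cP$ we have $[b|b]=\|z\|^2\ge\delta\|b\|^2$. So $\cM=\cP\osum\cM_-$,
where $\cM_-$ consists of those $b$ that minimise $\|z\|$ in their coset
$b+\cP$. Let $b\in\cM_-$ and let $X_1$ be the solution for $\gamma_1$. The
restriction of $b$ to $\R_-$ lies in $\cN$, so \eqref{eq:rXY} for $\gamma_1$
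gives
\[
 (X_1x(0)|x(0))+\|z\|^2_{L^2(\R_-)}\le\gamma_1^2\|w\|^2_{L^2(\R_-)} .
\]
We continue this restriction to $\R_+$ by Lemma~\ref{lem:future} for
$\gamma_1$, with the same $w$. The result lies in $b+\cP$ and satisfies
$\|z\|\le\gamma_1\|w\|$. By minimality, so does $b$. Hence $\cM_-$ is
uniformly negative.
\end{proof}

Consequently there is a bounded $[\cdot|\cdot]$-orthogonal projection $P$ of
$\cB$ onto $\cM$. We compute it from $X$ and $Y$. By \eqref{eq:rXY} and (c),
the form
\begin{equation}\label{eq:worst}
 (Xx(0)|x(0))+\|z\|^2-\gamma^2\|w\|^2
\end{equation}
is uniformly negative on $\cN$. So among the unforced $L^2$ trajectories on
$\R_-$ with a given $s$ there is exactly one that maximises it. We call it
the \emph{worst-case trajectory} $\hat b$ of $s$, and we denote its final
state by $\hat x$.

\begin{lemma}\label{lem:worst}
\begin{itemize}
\item[\rm(i)] Let $b^\circ$ minimise $e$ among the unforced $L^2$
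trajectories on $\R_-$ with the given $s$, and let $x^\circ$ be its final
state. Then
\[
 \hat x=(I-\gamma^{-2}YX)^{-1}x^\circ,\qquad
 \hat b=b^\circ+\gamma^{-2}E^{-1}\Gamma^*X\hat x .
\]
\item[\rm(ii)] For $b\in\cB$, the trajectory $(I-P)b$ equals $\hat b$ on
$\R_-$, where $\hat b$ belongs to $s|_{\R_-}$. For all $\tilde b\in\cB$,
\begin{equation}\label{eq:IP}
 [(I-P)b|\tilde b]=(X\hat x|\tilde x(0))
 +(\hat z|\tilde z)_{L^2(\R_-)}-\gamma^2(\hat w|\tilde w)_{L^2(\R_-)} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) For all $n\in\cN$ we have $e(b^\circ,n)=0$ and
$\gamma^2e(\hat b,n)=(X\hat x|\Gamma n)$. Since $\hat b-b^\circ\in\cN$, this
is the second formula. Applying $\Gamma$ to $\hat b-b^\circ$ gives the
first.

(ii) Continue $\hat b$ to $\R_+$ by the trajectory component of the
Hamiltonian trajectory starting at $(\hat x,X\hat x)\in V_-$. By
\eqref{eq:st2}, the $[\cdot|\cdot]$-product of this continuation with
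$\tilde b$ is the right-hand side of \eqref{eq:IP}. It vanishes for
$\tilde b\in\cM$ because $\hat b$ maximises \eqref{eq:worst}. As the
continuation differs from $b$ by an element of $\cM$, it is $(I-P)b$.
\end{proof}

We now bring in the Laguerre shift
\[
 \theta=I-2\mu\int_0^\infty e^{-\mu t}R_t\,dt,
\]
the Fourier multiplier with symbol $(\ri\tau-\mu)/(\ri\tau+\mu)$. It is
unitary on $L^2(\R)$ and on $\cB$, and it preserves $[\cdot|\cdot]$. A
closed subspace is invariant under $\theta$ if and only if it is invariant
under all $R_t$, $t\ge0$; the same holds for $\theta^{-1}$ and $R_{-t}$. In
particular $\theta\cM\subset\cM$ and $\theta\cP\subset\cP$, and we have
$\bigcap_{n\geq0}\theta^n\cP=\{0\}$.

The space $\theta^{-1}\cP$ consists of those $b\in\cB$ with $w=0$ which on
$\R_-$ are $e^{\mu t}$ times a constant vector. By \eqref{eq:int}, this
means that
\begin{equation}\label{eq:exp}
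 u(t)=e^{\mu t}u_0,\quad x(t)=e^{\mu t}(\mu-A)^{-1}B_2u_0,\quad
 z(t)=e^{\mu t}\Phi_{12}(\mu)u_0,\quad t\le0,
\end{equation}
and every $u_0\in\cU$ occurs, by Lemma~\ref{lem:future}. Put
\[
 \cL=(I-P)\theta^{-1}\cM,\qquad\cL_+=(I-P)\theta^{-1}\cP,\qquad
 \cL_-=\set{b\in\cL}{[b|\cL_+]=0}.
\]

\begin{lemma}\label{lem:wander}
$\cL_+$ is closed and uniformly positive, $\cL_-$ is uniformly negative, and
$\theta^{-1}\cM=\cL_+\osum\cL_-\osum\cM$. If $c\in\theta^{-1}\cP$ and
$(I-P)c=0$, then $c\in\cP$.
\end{lemma}

\begin{proof}
Let $c\in\theta^{-1}\cP$, and let $c'\in\theta^{-1}\cP$ be $c$ minus its
projection onto $\cP$. Then $(I-P)c=(I-P)c'$ and $Pc'\in\cM_-$, so
\[
 [(I-P)c|(I-P)c]=[c'|c']-[Pc'|Pc']\ge[c'|c']\ge\delta\|c'\|^2 .
\]
This proves the claims about $\cL_+$ and $c$, and the decomposition follows.
Since $\theta^{-1}\cP\subset\cL_++\cM$, the space $\cL_-$ is
$[\cdot|\cdot]$-orthogonal to $\theta^{-1}\cP$. So it lies in the uniformly
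negative space $\theta^{-1}\cM_-$.
\end{proof}

We regard $\cL_\pm$ as Hilbert spaces with the scalar products
$\pm[\cdot|\cdot]$. Iterating Lemma~\ref{lem:wander}, we can write every
$b\in\cM$ as
\begin{equation}\label{eq:expand}
 b=\sum_{k=1}^n\theta^k(v_k+r_k)+\theta^nb_n,\qquad
 v_k\in\cL_+,\quad r_k\in\cL_-,\quad b_n\in\cM,
\end{equation}
with mutually $[\cdot|\cdot]$-orthogonal terms. The coefficients $v_k$,
$r_k$ are the projections of $\theta^{-k}b$ onto $\cL_\pm$. If $s=0$, then
$\theta^{-k}b\in\cM$ for all $k$ and they vanish. So they are bounded linear
functions of $s\in L^2(\R_+)$ alone.

A \emph{Schur function} is an analytic function
$Q(\lambda)=\sum_{k\ge0}Q_k\lambda^k$ on the unit disc whose values are
contractions from $\cL_-$ to $\cL_+$. Equivalently, all the lower triangular
Toeplitz matrices $(Q_{k-j})_{k,j=1}^n$ are contractions. We put
\[
 \cK_Q=\Bigl\{s\in L^2(\R_+;\cU\times\cY)\,\Big|\,
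 v_k=\sum_{j=1}^kQ_{k-j}r_j\text{ for all }k\ge1\Bigr\}.
\]

\begin{theo}\label{theo:laws}
Let $S$ be nonsingular and let {\rm(a)}, {\rm(b)}, {\rm(c)} hold.
\begin{itemize}
\item[\rm(i)] $Q\mapsto\cK_Q$ is a bijection from the Schur functions onto
the feedback laws of level $\gamma$.
\item[\rm(ii)] The \emph{central law} $\cK_0$ consists of all
$s\in L^2(\R_+;\cU\times\cY)$ with
\begin{equation}\label{eq:central}
 B_2^*(\mu-A^*)^{-1}X\hat x_t
 +\Phi_{12}(\mu)^*\int_{-\infty}^0e^{\mu\sigma}\hat z_t(\sigma)\,d\sigma=0,
 \qquad t\ge0,
\end{equation}
where $\hat x_t$ and $\hat z_t$ are the final state and the output $z$ of
the worst-case trajectory of $s(t+\cdot)|_{\R_-}$.
\end{itemize}
\end{theo}

\begin{proof}
(i) Let $Q$ be a Schur function and $\cC=\set{b\in\cM}{s\in\cK_Q}$. The
space $\cK_Q$ is closed. It is $\theta$-invariant because $\theta$ shifts
the coefficients.

We claim that $\cP\cap\cC=\{0\}$. If $b\in\cP\cap\cC$, then
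$\theta^{-1}b\in\cL_++\cM$, so $r_1=0$ and hence $v_1=0$. By
Lemma~\ref{lem:wander}, $\theta^{-1}b\in\cP$, and again
$\theta^{-1}b\in\cC$. By induction $b\in\bigcap_n\theta^n\cP=\{0\}$.

Next let $\cC_n$ consist of those $b\in\cM$ that satisfy the equations
defining $\cK_Q$ for $k\le n$ and have $b_n\in\cM_-$ in \eqref{eq:expand}.
With respect to the fundamental decomposition
\[
 \cM=\bigl(\theta\cL_+\osum\cdots\osum\theta^n\cL_+\osum\theta^n\cP\bigr)
 \osum\bigl(\theta\cL_-\osum\cdots\osum\theta^n\cL_-\osum\theta^n\cM_-\bigr),
\]
$\cC_n$ is the graph of a contraction defined on the whole negative part. So
it is maximal nonpositive and therefore complementary to $\cP$.

Given $b\in\cM$, choose $c_n\in\cC_n\cap(b+\cP)$. All $c_n$ have the same
disturbance $w$ as $b$, and their outputs satisfy $\|z_n\|\le\gamma\|w\|$.
Thus $(c_n)$ is bounded. A weak limit point $c$ lies in $\cC\cap(b+\cP)$ and
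satisfies $\|z\|\le\gamma\|w\|$. If $b\in\cC$, then $c=b$ by the claim. So
$\cC$ is a nonpositive complement of $\cP$ in $\cM$. Passing to the
components $s$, we see that $\cK_Q$ is a feedback law of level $\gamma$.

Conversely, let $\cK$ be such a law and $\cC=\set{b\in\cM}{s\in\cK}$. Then
$\cC$ is nonpositive and $\theta$-invariant, and $\cM=\cC+\cP$. For
$b\in\cC$ write $b_n=c+c'$ in \eqref{eq:expand}, with $c\in\cC$ and
$c'\in\cP$. Since $b-\theta^nc\in\cC$,
\begin{equation}\label{eq:contr}
 \sum_{k=1}^n\bigl([v_k|v_k]+[r_k|r_k]\bigr)
 =[b-\theta^nc|b-\theta^nc]-[c'|c']\le0 .
\end{equation}
Elements of $\cP$ have $r_1=0$, so every vector of $\cL_-$ is the
coefficient $r_1$ of some $b\in\cC$. By $\theta$-invariance and induction,
every finite sequence $(r_1,\dots,r_n)$ occurs. By \eqref{eq:contr}, the
maps $(r_k)_{k\le n}\mapsto(v_k)_{k\le n}$ are well-defined contractions.
They are compatible for different $n$ and commute with the shift, so they
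are the Toeplitz matrices of a unique Schur function $Q$. Thus
$\cK\subset\cK_Q$, and equality holds because both are complements of
$\cG$.

(ii) We have $v_k=0$ if and only if
$[(I-P)\theta^{-k}b|\theta^{-1}\cP]=0$. By \eqref{eq:IP} and \eqref{eq:exp},
this says that the left-hand side of \eqref{eq:central} vanishes when
$s(t+\cdot)$ is replaced by $\theta^{-k}s$. For $k=0$ this is automatic.
That left-hand side is a bounded linear function of $s(t+\cdot)=R_{-t}s$,
and the sets $\set{\theta^{-k}s}{k\ge0}$ and $\set{R_{-t}s}{t\ge0}$ have the
same closed linear span.
\end{proof}

\begin{remark}
For the system \eqref{eq:normal}, multiplying \eqref{eq:central} by $\mu$
and letting $\mu\to\infty$ leads formally to the central controller
$u=-B_2^*X\hat x$ of \cite{dgkf}. By keeping $\mu$ finite we avoid all
assumptions on the existence of such limits.
\end{remark}

\section{The $H^\infty$ problem}\label{sec:main}

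It remains to turn feedback laws into exponentially stabilising controllers
and to prove that (a), (b), (c) are necessary.

\begin{definition}\label{def:contr}
A \emph{controller} for $S$ is a well-posed node with input space
$\cU\times\cY$ and output space $\cU$ whose transfer function
$\Lambda=(\Lambda_u,\Lambda_y)$ has the property that
\[\Delta=\Lambda_u+\Lambda_y\Phi_{22}\]
has a uniformly bounded inverse on some right half-plane. The \emph{closed
loop} is obtained by feeding the controller with $(u,y)-d$, where $d$ is an
external signal, and requiring its output to be zero.
\end{definition}

By the feedback theorem \cite[Chapter~7]{staffans05}, the closed loop is a
well-posed system on the product of the two state spaces, with inputs
$w,f,d$ and outputs $x,u,z,y$. The controller is \emph{stabilising} if the
semigroup of this system is exponentially stable. Its \emph{gain} is then
the norm of $w\mapsto z$ on $L^2(\R_+)$ for zero initial state and
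$(f,d)=0$.

\begin{remark}
An ordinary well-posed controller with transfer function $\Psi$ from $y$ to
$u$ corresponds to $\Lambda=(I,-\Psi)$. In general $\Lambda_u$ describes an
internal loop in the sense of \cite{cww}. If $\|\Phi_{22}(\lambda)\|\to0$
uniformly as $\Real\lambda\to\infty$, then $\Lambda_u$ has a bounded inverse
on a right half-plane, and every controller is an ordinary one.
\end{remark}

\begin{prop}\label{prop:realise}
Let $S$ be nonsingular and let {\rm(a)}, {\rm(b)}, {\rm(c)} hold. Every
feedback law $\cK$ of level $\gamma$ is the kernel of the input-output map
of a controller whose transfer function $\Lambda$ is bounded on $\C_+$. If
the generator $A_c$ of this controller is replaced by $A_c-\alpha$ with
small $\alpha>0$, then it is stabilising with gain at most $\gamma+K\alpha$.
\end{prop}

\begin{proof}
We identify bounded operators on $L^2(\R_+)$ that commute with all $R_t$,
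$t\ge0$, with bounded analytic functions on $\C_+$. The projection $\Pi$
onto $\cG$ along $\cK$ is such an operator. By the Beurling--Lax--Halmos
theorem, $\cG$ is the range of an isometry
$\Theta:L^2(\R_+;\cE)\to L^2(\R_+;\cU\times\cY)$ which commutes with the
shifts. Put $\Lambda=\Theta^*\Pi$. Then
\[
 \Theta\Lambda=\Pi,\qquad\Lambda\Theta=I,\qquad\ker\Lambda=\cK ,
\]
and the first identity shows that $\Lambda$ commutes with the shifts.

Let $M$ be the $\cU$-component of $\Theta$. Since $\range(\Theta)=\cG$, we
have $\Theta=\binom{I}{\Phi_{22}}M$ on a right half-plane, and hence
$\Delta M=I$ there. By Lemma~\ref{lem:future}, every unforced trajectory on
$\R_+$ with $x(0)=0$ and $w=0$ agrees on any bounded interval with an
element of $\cP$. So the causal extension of $\Pi$ fixes its component $s$.
Taking $u(t)=e^{-t}u_0$ and Laplace transforms, we find
$\Pi\binom{I}{\Phi_{22}}=\binom{I}{\Phi_{22}}$ on a right half-plane, and
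hence $M\Delta=I$. Thus $\Delta^{-1}=M$ is bounded there, and we may take
$\cE=\cU$.

We use the shift realisation of $\Lambda$ \cite{salamon,staffans05}. This is
a well-posed node for which the supremum of the state and the $L^2(\R_+)$
norm of the output are bounded in terms of the initial state and the
$L^2(\R_+)$ norm of the input. It is a controller by the previous paragraph.

Let initial states of the plant and the controller and
$w,f\in L^2(\R_+)$ be given, and let $d=0$. Choose a plant trajectory $b^1$
with these data by Lemma~\ref{lem:future}, and let $o\in L^2(\R_+)$ be the
output of the controller for the input $s^1$. Let $b^2\in\cP$ be the
trajectory with $s^2=\Theta o$. For the input $s^1-s^2$ the output of the
controller is $o-\Lambda\Theta o=0$. So $b^1-b^2$ is the plant component of
the closed loop trajectory. We conclude that its $L^2$ norm and the suprema
of both states are bounded in terms of the data. If the initial states and
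$f$ vanish, then $s\in\cK$ and $\|z\|\le\gamma\|w\|$.

For small $\alpha>0$ we can therefore solve the additional equation
$f=\alpha x$ by a Neumann series. The resulting trajectories obey the same
bounds, with $\gamma+K\alpha$ in the place of $\gamma$. Multiplication by
$e^{-\alpha t}$ turns them into the unforced trajectories of the loop formed
by $S$ and the node with generator $A_c-\alpha$. This node is a controller
because $\Phi_{22}(\lambda+\alpha)-\Phi_{22}(\lambda)\to0$ uniformly as
$\Real\lambda\to\infty$. Hence the semigroup of this loop is bounded by
$Ke^{-\alpha t}$, and its transfer function from $w$ to $z$ is bounded by
$\gamma+K\alpha$ for $\Real\lambda>-\alpha$.
\end{proof}

\begin{theo}\label{theo:main}
Let $S$ be a nonsingular plant and $\gamma>0$. There exists a stabilising
controller with gain less than $\gamma$ if and only if
\begin{itemize}
\item[\rm(a)] $\gamma>\gamma_0$;
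\item[\rm(b)] the Riccati equations of $T_\gamma(S)$ and $T_\gamma(S^*)$
have nonnegative stabilising solutions $X$ and $Y$;
\item[\rm(c)] $r(XY)<\gamma^2$.
\end{itemize}
Under {\rm(a)} both Hamiltonians are exponentially dichotomous, and {\rm(b)}
means that their stable subspaces are the graphs of bounded nonnegative
operators.
\end{theo}

\begin{proof}
The last statement is contained in Theorems~\ref{theo:dichot}
and~\ref{theo:ricc}. If (a), (b), (c) hold, then they hold for some
$\gamma_1<\gamma$. Proposition~\ref{prop:realise}, applied to the central
law of level $\gamma_1$, yields the controller.

Conversely, let a stabilising controller with gain at most $\gamma_1$ be
given, where $0<\gamma_1<\gamma$. By exponential stability, every input
$(w,f,d)\in L^2(\R)$ has a unique $L^2$ closed loop trajectory on $\R$. Its
restriction to $\R_-$ is the only $L^2$ closed loop trajectory on $\R_-$
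with the restricted input. Its plant component satisfies
\begin{equation}\label{eq:cl}
 \|z\|\le\gamma_1\|w\|+K\|(f,d)\|,\qquad\|b\|\le K\|(w,f,d)\| .
\end{equation}

Any $L^2$ trajectory $b$ of the plant on $\R_-$ becomes a closed loop
trajectory if we take $d=(u,y)$ and leave the controller at rest. So it
satisfies \eqref{eq:cl} with $d=(u,y)$. By Remark~\ref{rem:freq}\,(i) this
gives $\beta(S)\le\gamma_1$, and it shows that $e$ is uniformly positive
on~$\cN$.

Now let $m$ be an $L^2$ cotrajectory on $\R_+$. Let $b$ be the closed loop
response to $w,f\in L^2(\R_+)$, with $d=0$ and zero initial state. By
\eqref{eq:dual},
\[
 (w|\omega)+(f|p)=(z|\zeta)+(x|g)-(u|\ups)+(y|\eta).
\]
The choices $(w,f)=(\omega,0)$ and $(w,f)=(0,p)$ give
\[
 \|\omega\|\le\gamma_1\|\zeta\|+K\|(g,\eta,\ups)\|,\qquad
 \|p\|\le K\|(\zeta,g,\eta,\ups)\| .
\]
Hence $\beta(S^*)\le\gamma_1$, and $e'$ is uniformly positive on $\cN'$.
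This proves (a), and Theorem~\ref{theo:ricc} yields (b).

For (c), let $b\in\cN$ and $m\in\cN'$. With the controller at rest, $b$ is a
closed loop trajectory on $\R_-$ with $(f,d)=0$. We continue it to $\R_+$
with the disturbance $\gamma_1^{-2}\omega$ and call the output there $z_+$.
By \eqref{eq:cl} and \eqref{eq:dual},
\begin{gather*}
 \|z_+\|^2\le\gamma_1^2\|w\|^2-\|z\|^2+\gamma_1^{-2}\|\omega\|^2,\\
 (x(0)|p(0))+\gamma_1^{-2}\|\omega\|^2=(z_+|\zeta),
\end{gather*}
where $w$ and $z$ refer to $b$ on $\R_-$. Since
$2\Real(z_+|\zeta)\le\|z_+\|^2+\|\zeta\|^2$, it follows that
\begin{align*}
 2\Real(\Gamma b|\Gamma'm)
 &\le\gamma_1^2\|w\|^2-\|z\|^2+\|\zeta\|^2-\gamma_1^{-2}\|\omega\|^2\\
 &\le\gamma_1^2\,e(b,b)+e'(m,m).
\end{align*}
By \eqref{eq:rXY}, this means that $r(XY)\le\gamma_1^2<\gamma^2$.
\end{proof}

For an arbitrary plant $S$ and $\eps>0$, let $S_\eps$ be the plant with the
disturbance $(w,w',w'')\in\cW\times H\times\cY$ in which $\eps w'$ is added
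to $\dot x$, the measurement is $y+\eps w''$, and $z$ is replaced by
$(z,\eps x,\eps u)$.

\begin{coroll}\label{cor:singular}
An arbitrary plant $S$ has a stabilising controller with gain less than
$\gamma$ if and only if $S_\eps$ satisfies {\rm(a)}, {\rm(b)}, {\rm(c)} for
some $\eps>0$.
\end{coroll}

\begin{proof}
The output of $S_\eps$ contains $(\eps x,\eps u)$, and that of $S_\eps^*$
contains $(\eps p,\eps\eta)$. So $S_\eps$ is nonsingular. The plants $S$ and
$S_\eps$ have the same stabilising controllers. The gain for $S_\eps$ is at
least the gain for $S$, and by \eqref{eq:cl} it tends to the latter as
$\eps\to0$. Now apply Theorem~\ref{theo:main} to $S_\eps$.
\end{proof}

\section{Examples}\label{sec:ex}

The first example treats the exponent $p=1$ left out in
\cite{tretter-wyss}, for a selfadjoint diagonal. The other two are
hyperbolic. In the second one the optimal gain can be computed, although
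equation \eqref{eq:X} fails on $\mdef(A)$.

\begin{example}
Let $-A$ be selfadjoint and uniformly positive. Let $B$, $C$ be nonnegative
selfadjoint operators whose domains contain $\mdef(A)$; their relative
bounds are arbitrary. By Heinz' inequality, $B^{1/2}$ and $C^{1/2}$ are
bounded from $H_{1/2}=\mdef((-A)^{1/2})$ to $H$. The usual energy estimate
then shows that $\dot x=Ax+B^{1/2}u$, $y=C^{1/2}x$ is well-posed. By
Corollary~\ref{cor:sharp}, the Hamiltonian
\[
 T=\pmat{A&-B\\-C&-A},\qquad
 \mdef(T)=\set{\xi\in H_{1/2}\times H_{1/2}}{T\xi\in H\times H},
\]
whose entries are understood as forms on $H_{1/2}$, is exponentially
dichotomous. Its stable subspace is the graph of a bounded nonnegative
operator.
\end{example}

\begin{example}
On $H=L^2(0,1)$ consider the transport equation
\begin{gather*}
 \partial_tx+\partial_\rho x=0,\qquad x(t,0)=x(t,1)+w_1(t)+u(t),\\
 z(t)=(x(t,1),u(t)),\qquad y(t)=x(t,1)+w_2(t).
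\end{gather*}
It is well-posed. The reflection $\rho\mapsto1-\rho$ turns the plant into
its dual. In \eqref{eq:freq} we have $\|x\|\le|x(1)|+\|f\|$ and
$x(1)=y-w_2$. So the plant is nonsingular and $\gamma_0\le1$.

Let $\gamma>1$ and $\kappa=1-\gamma^{-2}$. Integration by parts shows that
the Hamiltonian acts as $-\partial_\rho$ on the pairs
$(x,p)\in W^{1,2}(0,1)^2$ with
\[
 x(0)=x(1)-\kappa p(0),\qquad p(1)=p(0)+x(1).
\]
Let $X>1$ be the number with
\begin{equation}\label{eq:exricc}
 \kappa X^2-\kappa X-1=0 .
\end{equation}
Then the graph of $XI$ is invariant, and $A_X=-\partial_\rho$ with the
boundary condition $x(0)=(1+\kappa X)^{-1}x(1)$ generates an exponentially
stable semigroup. Hence both stabilising solutions equal $XI$.

Condition (c) reads $X<\gamma$. By \eqref{eq:exricc} this is equivalent to
$1/\kappa<\gamma(\gamma-1)$, that is, to $\gamma^3-\gamma^2-2\gamma+1>0$. By
Theorem~\ref{theo:main}, the infimum of the gains of all stabilising
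controllers is the largest root of this cubic, namely
\[2\cos(\pi/7)\approx1.802.\]
Since $A$ is skew-adjoint and commutes with $XI$, equation \eqref{eq:X} on
$\mdef(A)$ would give $\kappa X^2=1$ instead of \eqref{eq:exricc}. This is
the effect discovered in \cite{weiss-weiss,weiss-zwart}. The Hamiltonian
takes it into account through its domain.
\end{example}

\begin{example}
Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary and let
$\Delta_D$ be its Dirichlet Laplacian. The wave equation
$\partial_t^2\phi=\Delta\phi$ with state
$x=(\phi,\partial_t\phi)\in L^2(\Omega)\times W^{-1,2}(\Omega)$, input
$\phi|_{\partial\Omega}$ and output
$\partial_\nu\Delta_D^{-1}\partial_t\phi$, both in $L^2(\partial\Omega)$, is
well-posed \cite{ammari,guo-zhang}. For $a_1,a_2\in L^\infty(\partial\Omega)$
we put
\[
 \phi|_{\partial\Omega}=a_1(u+w_1),\qquad
 y=a_2\,\partial_\nu\Delta_D^{-1}\partial_t\phi+w_2,\qquad z=(x,u),
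\]
and we add a disturbance $w_3$ to $\dot x$. As in
Corollary~\ref{cor:singular}, this plant is nonsingular. So
Theorem~\ref{theo:main} characterises the attainable gains, and
Theorem~\ref{theo:laws} describes all feedback laws. Neither theorem
requires a hypothesis on the geometry of $\Omega$ or on the supports of
$a_1$ and $a_2$; these enter only through the conditions (a), (b), (c).
\end{example}

\end{document}
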